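\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\CP}{C_{\rm P}}
\newcommand{\CLS}{C_{\rm LS}}
\newcommand{\sP}{\mathsf P}
\newcommand{\sS}{\mathsf S}
\newcommand{\sN}{\mathsf N}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Var}{Var}
\newcommand{\step}[1]{\medskip\noindent\textbf{Step #1.}}

\title[Sharp bounds for Polyak--\L ojasiewicz potentials]
{Sharp log-Sobolev and sampling bounds\\ for Polyak--\L ojasiewicz potentials}
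\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study Gibbs measures on $\R^d$ whose potential has an $L$-Lipschitz
gradient, has a single minimizer, and satisfies the Polyak--\L ojasiewicz
inequality with constant $\mu$. With $\kappa=L/\mu$, we prove that the
log-Sobolev constant is at most $C^d\kappa^{(d-1)/2}/\mu$, and that this is
optimal even for the Poincar\'e constant. No low-temperature assumption is
made. For $d\ge2$, the number of oracle queries needed to draw a sample is
$\kappa^{(1/4+o(1))d}$ as $\kappa\to\infty$. For $\kappa$ close to $1$, all
three quantities grow like $\exp(\Theta((\kappa-1)^2d))$, so that polynomially
many queries suffice exactly when $\kappa=1+O(\sqrt{\log d/d})$. The main tool
is a weighted Poincar\'e inequality, which rests on the John regularity of the
sublevels of the potential.
\end{abstract}
\maketitle

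\section{Introduction}

Many problems in statistics, physics, and machine learning require a sample
from a {\it Gibbs measure} $\nu_f\propto e^{-f}\dd x$ on $\R^d$. The theory of
this task runs parallel to that of minimizing the {\it potential} $f$. If $f$
is $\mu$-strongly convex, then its gradient flow converges exponentially fast,
and so does the Langevin diffusion, because $\nu_f$ satisfies a {\it
log-Sobolev inequality} with constant $1/\mu$ \cite{bgl}.

In optimization, convexity can be dispensed with. Exponential convergence of
the values along the gradient flow is characterized by the {\it
Polyak--\L ojasiewicz} (PL) {\it inequality} \cite{karimi,polyak}
\begin{equation}\label{eq:PL}
|\nabla f|^2\ge2\mu\,(f-\min f).
\end{equation}
If $\nabla f$ is also $L$-Lipschitz, the rate of gradient descent depends only
on the {\it condition number} $\kappa:=L/\mu$. The log-Sobolev inequality is
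itself a PL inequality, for the relative entropy on Wasserstein space
\cite{otto}. One is thus led to ask whether \eqref{eq:PL} implies a Poincar\'e
or log-Sobolev inequality for $\nu_f$, and whether it makes sampling tractable.
The first question is raised by {\sc Chewi and Stromme} \cite{chewi}, and both
are raised by {\sc Chen and Sridharan} \cite[Section~1 and
Conjecture~1]{chen}.

The known positive answers concern $\nu_{\beta f}$ for large inverse
temperature $\beta$. In \cite{chewi}, $\beta$ times the log-Sobolev constant is
shown to converge to the optimal value of $1/\mu$ as $\beta\to\infty$.
Nonasymptotic bounds are given in \cite{chen,chewi,gong}. They require $\beta$
to exceed a threshold growing with $d$, and they use additional information on
$f$ near its minimizers. For a general potential in the class, rejection
sampling from a Gaussian takes $\kappa^{d/2}$ evaluations of $f$. For strongly
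convex potentials in fixed dimension $d\ge2$, the optimal number is of order
$\log\kappa$ \cite{cdlln}.

On the negative side, sampling can be NP-hard for functions that are easy to
minimize \cite{talwar}, and exponential query bounds for general smooth
potentials are proved in \cite{glr,he}. The lower bound closest to ours is due
to {\sc Chak} \cite{chak}. He shows that exponentially many queries may be
necessary when $x\cdot\nabla f(x)\ge\alpha|x|^2$, with $\alpha$ a fixed
fraction of $L$. Such potentials satisfy \eqref{eq:PL} with $\mu=\alpha^2/L$.
Hence, exponential hardness at some fixed value of $\kappa$ is already known.

In this paper, we give a quantitative answer to both questions, for all
condition numbers and all temperatures. Assume that $f$ has a single minimizer
and that $\min f=0$. Our upper bounds use the fact that $\theta:=\sqrt{2f}$
satisfies
\begin{equation}\label{eq:eik}
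\sqrt\mu\le|\nabla\theta|\le\sqrt L
\end{equation}
away from the minimizer. In other words, $\theta$ solves an eikonal equation
whose speed is bounded above and below. Sublevels of such functions are John
domains \cite{ds}, and therefore support Poincar\'e and Korn inequalities with
uniform constants, see \cite{dnst}. We need a weighted inequality of this kind,
with the exact dependence on the John constant $\kappa^{-1/2}$. We obtain it by
a chaining argument in the tradition of \cite{bojarski,hk}, on balls whose size
is adapted to the weight $e^{-f}$.

Our first result, Theorem \ref{thm:lsi}, states that the worst Poincar\'e and
log-Sobolev constants both equal $\kappa^{(d-1)/2}/\mu$, up to a factor $C^d$.
Theorem \ref{thm:query} identifies the query complexity of sampling as
$\kappa^{d/4}$, up to a factor $(C\log(2\kappa))^{d/2}$. Theorem \ref{thm:near}
gives the order of the exponent for $\kappa\le2$, and shows in particular that
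sampling is exponentially hard for {\it every} fixed $\kappa>1$. Finally,
Theorem \ref{thm:temp} shows that neither the condition $\beta\ge cd$ nor the
local information used in \cite{chen,chewi} can be removed. To the best of our
knowledge, none of the exponents $(d-1)/2$, $d/4$, and $(\kappa-1)^2d$ had been
determined before.

Section \ref{sec:setting} contains the assumptions and the statements. Theorems
\ref{thm:lsi} and \ref{thm:query} are proved in Sections \ref{sec:lsi} and
\ref{sec:query}, and Theorems \ref{thm:near} and \ref{thm:temp} in Section
\ref{sec:near}. The weighted Poincar\'e inequality is established in Section
\ref{sec:weighted}.

\section{Setting and main results}\label{sec:setting}

We first fix the notation and the class of potentials, and prove two
elementary lemmas. The theorems are stated in Subsection \ref{sec:main}.

\subsection*{Notation}
The letters $c$ and $C$ denote positive absolute constants, which may change
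from line to line. We write
\[
a\lesssim b\quad\text{if}\quad a\le C^d\,b .
\]
Thus, fixed powers of $d$ and factors $e^{Cd}$ are absorbed by $\lesssim$. The
open ball with center $x$ and radius $R$ is $B_R(x)$, and $B_R:=B_R(0)$. We
shall use that
\begin{equation}\label{eq:vol}
(R/\sqrt d)^d\le|B_R|\lesssim(R/\sqrt d)^d,\qquad
\int_{\R^d}e^{-\sqrt d\,|x|}\dd x\lesssim1 .
\end{equation}
Matrices carry the operator norm $\|\cdot\|$, and $\gamma$ is the standard
Gaussian measure. For a probability measure $\nu$ with a density, $\CP(\nu)$
and $\CLS(\nu)$ are the least constants such that
\[
\Var_\nu(g)\le\CP(\nu)\int|\nabla g|^2\dd\nu,\qquad
\Ent_\nu(g^2)\le2\CLS(\nu)\int|\nabla g|^2\dd\nu
\]
for all bounded Lipschitz $g$. Here,
$\Ent_\nu(g^2):=\int g^2\log(g^2/\int g^2\dd\nu)\dd\nu$. By mollification, it
suffices to consider smooth such $g$. One always has $\CP\le\CLS$.

\subsection{Assumptions and notion of sampler}
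Given $0<\mu\le L$, we let $\F_d(\mu,L)$ be the class of functions $f$ such
that
\begin{align}
&f\in C^1(\R^d)\ \text{and $\nabla f$ is $L$-Lipschitz},\tag{A1}\label{A1}\\
&f(0)=0\ \text{and}\ f(x)>0\ \text{for all}\ x\ne0,\tag{A2}\label{A2}\\
&|\nabla f|^2\ge2\mu f\ \text{in}\ \R^d.\tag{A3}\label{A3}
\end{align}
We set ${\rm d}m:=e^{-f}\dd x$, $Z:=m(\R^d)$, and $\nu_f:=m/Z$. Uniqueness of
the minimizer is also assumed in \cite{chewi} and cannot be dropped: the
potential ${\rm dist}^2(\cdot;B_R)/2$ satisfies \eqref{A1} and \eqref{A3} with
$\mu=L=1$, while its Poincar\'e constant diverges as $R\to\infty$.

\begin{definition}[Sampler]
An \emph{algorithm with $n$ queries} chooses points $x_1,\dots,x_n$, receives
$(f(x_j),\nabla f(x_j))$ after each choice, and then returns a point. Each
point is a measurable function of the previous answers and of a random seed.
The algorithm is a \emph{sampler} for a family of potentials if, for every $f$
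in the family, the law of the output is within $1/4$ of $\nu_f$ in total
variation.
\end{definition}

The three quantities to be determined are
\begin{gather*}
\sP(d,\kappa):=\sup_{f\in\F_d(\mu,L)}\mu\,\CP(\nu_f),\qquad
\sS(d,\kappa):=\sup_{f\in\F_d(\mu,L)}\mu\,\CLS(\nu_f),\\
\sN(d,\kappa):=1+\min\{n\,:\,\F_d(\mu,L)\ \text{has a sampler with $n$
queries}\}.
\end{gather*}
By dilation, they depend on $(\mu,L)$ only through $\kappa=L/\mu$. They are
nondecreasing in $\kappa$, and they are at least $1$, since
$\mu|x|^2/2\in\F_d(\mu,L)$. As $\beta f\in\F_d(\beta\mu,\beta L)$, all
temperatures are covered at once. For the upper bounds we use the normalization
\begin{equation}\label{eq:norm}
L=1,\qquad K:=\sqrt\kappa,\qquad\theta:=\sqrt{2f},\qquad
\tau:=1+\theta/\sqrt d .
\end{equation}

\begin{lemma}[Descent curves]\label{lem:curve}
Let $f\in\F_d(K^{-2},1)$. Then $|\nabla f|\le\theta$, and $\theta$ is
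$1$-Lipschitz. Every $x\ne0$ is joined to $0$ by an arc-length parametrized
curve $\rho:[0,\ell]\to\R^d$ such that
\begin{equation}\label{eq:descent}
\theta(\rho(s))-\theta(\rho(s'))\ge(s'-s)/K\quad\text{for}\
0\le s\le s'\le\ell .
\end{equation}
In particular,
\begin{equation}\label{eq:growth}
|x|/K\le\theta(x)\le|x|\quad\text{and}\quad1\le Z\lesssim K^d .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{A1}, we have $0\le f(x-\nabla f(x))\le f(x)-|\nabla f(x)|^2/2$.
Together with \eqref{A3}, this gives $1/K\le|\nabla\theta|\le1$ in
$\R^d\setminus\{0\}$. The field $-\nabla f/|\nabla f|$ is locally Lipschitz on
this set. Along its maximal integral curve from $x$, the function $\theta$
decreases at rate at least $1/K$. The curve thus has length
$\ell\le K\theta(x)$, and by maximality its endpoint is $0$. The bounds on
$\theta$ follow, and those on $Z$ are obtained by comparison with Gaussian
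integrals.
\end{proof}

If $\theta(x)<t$, then \eqref{eq:descent} shows that $\rho(s)$ has distance at
least $s/K$ from the boundary of $\{\theta<t\}$. This is the John property of
the sublevels, proved in \cite{ds} for general Hamilton--Jacobi equations.

Our query lower bounds use the following standard argument, versions of which
appear in \cite{chak,glr,he}.

\begin{lemma}[Hidden sets]\label{lem:hidden}
Let $f_*\in C^1(\R^d)$. Let the potential $f_a$ and the set $G_a\subset\R^d$
depend measurably on a random parameter $a$. Assume that
$(f_a,\nabla f_a)=(f_*,\nabla f_*)$ outside $G_a$, that
$\nu_{f_a}(G_a)\ge3/4$, and that $\mathbb P(x\in G_a)\le p$ for every
$x\in\R^d$. Then any sampler for $\{f_a\}$ with $n$ queries satisfies
$n+1\ge1/(2p)$.
\end{lemma}

\begin{proof}
Run the algorithm on $f_*$. Its queries and its output are independent of $a$.
With probability at least $1-(n+1)p$, none of them lies in $G_a$. In this
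event, the run on $f_a$ with the same seed is identical, and its output is not
in $G_a$. However, the output on $f_a$ lies in $G_a$ with probability at least
$3/4-1/4$.
\end{proof}

We shall need the following classical facts.
\begin{itemize}
\item[(F1)] One has $\Ent_\nu((u+b)^2)\le\Ent_\nu(u^2)+2\int u^2\dd\nu$ for
bounded $u$ and all $b\in\R$ (Rothaus' lemma, \cite[Lemma~5.1.4]{bgl}).
\item[(F2)] One has $\CLS(\gamma)=1$ \cite{bgl}. The Lebesgue measure on a unit
cube is the image of $\gamma$ under a $(2\pi)^{-1/2}$-Lipschitz map, and hence
has $\CLS\le1/2$.
\item[(F3)] Let $V-\alpha|x|^2/2$ be convex on a ball $B$, with $\alpha>0$, and
let $0\le W\le b$ on $B$. Then the probability measure proportional to
$e^{W-V}1_B\dd x$ has $\CP\le e^b/\alpha$ (Brascamp--Lieb and Holley--Stroock,
see \cite{bgl}).
\item[(F4)] For locally Lipschitz $h\in L^1(\gamma)$ with mean zero, one has
$\int e^h\dd\gamma\le\int e^{\pi^2|\nabla h|^2/8}\dd\gamma$ (Maurey--Pisier,
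\cite[Theorem~2.2]{pisier}).
\item[(F5)] If $\xi$ is uniform on the unit sphere of $\R^d$, then
$\mathbb P(\xi_1>a)\le e^{-da^2/2}$ for $0\le a<1$ \cite[Lemma~2.2]{ball}.
\end{itemize}

The central estimate is the following. Its proof is postponed to Section
\ref{sec:weighted}.

\begin{proposition}[Weighted Poincar\'e inequality]\label{prop:weighted}
Let $f\in\F_d(K^{-2},1)$, let $g$ be smooth, bounded, and Lipschitz, and set
$E:=\int|\nabla g|^2\dd m$. There exists $\bar g\in\R$ such that $u:=g-\bar g$
satisfies
\begin{align}
\int_{\R^d}\tau^2u^2\dd m&\lesssim K^{d+1}E,\label{eq:global}\\
\int_Qu^2\dd m&\lesssim K\tau(x)^dE\quad\text{for every unit cube $Q$ and
every $x\in Q$}.\label{eq:local}
\end{align}
\end{proposition}

Estimate \eqref{eq:global} already contains the Poincar\'e inequality. Estimate
\eqref{eq:local} allows us to pass to the log-Sobolev inequality without losing
a factor $\log\kappa$.

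\subsection{Main results}\label{sec:main}

\begin{theorem}[Functional inequalities]\label{thm:lsi}
For all $d\ge1$ and $\kappa\ge1$,
\[
c^d\kappa^{(d-1)/2}\le\sP(d,\kappa)\le\sS(d,\kappa)\le C^d\kappa^{(d-1)/2}.
\]
In particular, $\CLS(\nu_{\beta f})\le C^d\kappa^{(d-1)/2}/(\beta\mu)$ for
every $f\in\F_d(\mu,L)$ and every $\beta>0$.
\end{theorem}

\begin{theorem}[Query complexity]\label{thm:query}
For all $d\ge2$ and $\kappa\ge1$,
\[
\Big(\frac{c\,\kappa}{\log^2(2\kappa)}\Big)^{d/4}\le\sN(d,\kappa)\le
\big(C\kappa\log^2(2\kappa)\big)^{d/4}.
\]
The upper bound also holds for the expected number of queries of an exact
sampling procedure, which uses only values of $f$.
\end{theorem}

\begin{theorem}[Small condition numbers]\label{thm:near}
Let $\mathsf X$ be any of $\sP$, $\sS$, and $\sN$. For all $d\ge2$ and
$1\le\kappa\le2$,
\[
c\,e^{c(\kappa-1)^2d}\le\mathsf X(d,\kappa)\le C\,e^{C(\kappa-1)^2d}.
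\]
\end{theorem}

\begin{theorem}[Role of the temperature]\label{thm:temp}
Let $1<\kappa\le2$, $(\kappa-1)^2d\ge C$, and $r_0\ge0$. There exist
$\mu\in[1/2,1]$ and a family $\{f_\xi\}\subset\F_d(\mu,\kappa\mu)$, with
$f_\xi(x)=|x|^2/2$ for $|x|\le r_0$, such that the following holds for every
$\beta>0$ with $\beta r_0^2\le cd$. One has
\[
\beta\,\CP(\nu_{\beta f_\xi})\ge e^{c(\kappa-1)^2d}\quad\text{for all}\ \xi,
\]
and every sampler for $\{\beta f_\xi\}$ needs at least $e^{c(\kappa-1)^2d}$
queries. If $r_0>0$, the potentials are of class $C^\infty$.
\end{theorem}

Theorems \ref{thm:lsi}--\ref{thm:near} and the monotonicity in $\kappa$ combine
into a single statement. For $\mathsf X\in\{\sP,\sS,\sN\}$, all $d\ge2$, and
all $\kappa\ge1$,
\[
c\le\frac{1+\log\mathsf X(d,\kappa)}{1+d\min\{\log\kappa,\log^2\kappa\}}\le C .
\]
Thus $\mathsf X$ stays bounded as $d\to\infty$ if and only if
$\kappa=1+O(d^{-1/2})$. It is polynomial in $d$ if and only if
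$\kappa=1+O(\sqrt{\log d/d})$. Moreover,
$\log\sN(d,\kappa)/(d\log\kappa)\to1/4$ as $\kappa\to\infty$, uniformly in
$d\ge2$. We do not determine the exact power of the logarithm in Theorem
\ref{thm:query}.

Theorem \ref{thm:temp} should be compared with the following bound from
\cite[Section~2]{chewi}. If $f\in\F_d(\mu,L)$ is $C^2$ and
$\nabla^2f\ge(\mu/2)I$ in $B_{r_0}$, then $\beta\CP(\nu_{\beta f})\le5/\mu$ as
soon as $\beta r_0^2\ge2Ld/\mu^2$. The order $d$ of this threshold is therefore
optimal. For $r_0=0$, Theorem \ref{thm:temp} provides a single family of
potentials that gradient descent minimizes at a dimension-free linear rate, and
for which sampling is exponentially hard at every temperature.

\section{Functional inequalities: Proof of Theorem \ref{thm:lsi}}
\label{sec:lsi}

\noindent\textbf{Step 1.} We prove the upper bound, under the normalization
\eqref{eq:norm}. Let $g$, $u$, and $E$ be as in Proposition
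\ref{prop:weighted}, with $g$ nonconstant. Set $v:=ue^{-f/2}$ and
$M:=\int v^2\dd x$. Since $|\nabla f|^2\le2f$,
\begin{equation}\label{eq:gradv}
\int|\nabla v|^2\dd x\le2E+\int fu^2\dd m .
\end{equation}
Tile $\R^d$ by unit cubes $Q$ and let $M_Q:=\int_Qv^2\dd x$. By (F2) and
\eqref{eq:local},
\begin{align*}
\int_Qv^2\log v^2\dd x&\le M_Q\log M_Q+\int_Q|\nabla v|^2\dd x\\
&\le\int_Qv^2\log\big(C^dKE\,\tau^d\big)\dd x+\int_Q|\nabla v|^2\dd x .
\end{align*}
We sum over the cubes and use \eqref{eq:gradv} to get
\begin{align*}
Z\Ent_{\nu_f}(u^2)&=\int v^2\log v^2\dd x+\int fu^2\dd m+M\log\frac ZM\\
&\le M\log\frac{C^dKEZ}{M}+2E+\int(2f+d\log\tau)\,u^2\dd m .
\end{align*}
As $\log t\le t$, the first term is at most $C^dKEZ$, which is
$\lesssim K^{d+1}E$ by \eqref{eq:growth}. As $2f+d\log\tau\le2d\tau^2$, the
last term is $\lesssim K^{d+1}E$ by \eqref{eq:global}, and so is $M$. Hence,
(F1) gives $Z\Ent_{\nu_f}(g^2)\lesssim K^{d+1}E$, that is,
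$\CLS(\nu_f)\lesssim K^{d+1}$. Multiplying by $\mu=K^{-2}$ yields the claim.

\step2 For the lower bound we may assume $d\ge2$, since $\sP\ge1$. We construct
a potential with two wide regions joined by a thin neck. Write
$x=(y,s)\in\R^{d-1}\times\R$ and fix $R\ge1$. Let $\sigma:=(|s|-R)_+$ and
$U:=\{|y|>\sigma\}$, and define
\[
H:=\Big(|y|-\frac{\sigma^2}{|y|}\Big)1_U,\qquad
f:=\frac{|x|^2}{2R^2}+\frac{H^2}{2}.
\]
The function $H$ is continuous. In $U$, its gradient is locally Lipschitz and
\[
0<H\le|y|,\qquad1\le\partial_{|y|}H\le2,\qquad|\partial_sH|\le2,\qquad
\|\nabla^2H\|\le C/|y|\ \ \text{a.e.}
\]
Thus $H\nabla H$ has a bounded derivative in $U$ and tends to zero at
$\partial U$. It follows that $f\in C^1(\R^d)$ and that $\nabla f$ is
$L_0$-Lipschitz, for an absolute constant $L_0$. By differentiating with
respect to $|y|$ and to $s$, we find
\[
|\nabla f|\ge|y|/R^2+H\quad\text{and}\quad|\nabla f|\ge|s|/R^2-2H .
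\]
Hence $H\le|\nabla f|$, $|y|\le R^2|\nabla f|$, and $|s|\le3R^2|\nabla f|$.
This gives $2f\le11R^2|\nabla f|^2$, so that $f\in\F_d(1/(11R^2),L_0)$.

\step3 Let $g:=\max\{-1,\min\{1,s/R\}\}$, which has mean zero by symmetry. For
$|s|<R$ we have $f\ge|y|^2/2$, whence $\int|\nabla g|^2\dd m\lesssim1/R$. On
the cube $[0,R]^{d-1}\times[2\sqrt dR,(2\sqrt d+1)R]$ we have $g=1$, $H=0$, and
$f\le5d$, whence $\int g^2\dd m\ge e^{-5d}R^d$. Therefore
$\CP(\nu_f)\gtrsim R^{d+1}$, and
\[
\sP(d,11L_0R^2)\gtrsim R^{d-1}.
\]
This is the claim for $\kappa\ge11L_0$. For smaller $\kappa$, it follows from
$\sP\ge1$.\qed

\section{The cost of sampling: Proof of Theorem \ref{thm:query}}
\label{sec:query}

The algorithm first grows a cluster of cubes around the minimizer, and then
uses rejection sampling. A small sublevel is found entirely by the cluster,
while a large one is easily hit by a random point. A similar balance between
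exploration and random probing underlies the local search algorithm of Aldous
\cite{aldous}. Steps 1 and 2 prove the upper bound, and Steps 3--5 the lower
bound.

\step1 Assume \eqref{eq:norm} and set
\[
T:=\sqrt{2\log(2\kappa)}\ge1,\qquad\delta:=\frac{\sqrt d}{2T},\qquad
J:=\big\lceil(KT^2)^{d/2}\big\rceil .
\]
For $z\in T^{-1}\mathbb Z^d$, let $Q_z$ be the closed cube with center $z$ and
side $1/T$. Then $|\theta-\theta(z)|\le\delta$ on $Q_z$.

Start from $\Lambda_1:=\{0\}$. Given $\Lambda_j$, let
$U_j:=\bigcup_{z\in\Lambda_j}Q_z$, and query $f$ at all lattice points
$z\notin\Lambda_j$ whose cube meets $U_j$. Let $t_j$ be the least value of
$\theta$ at these points, and obtain $\Lambda_{j+1}$ by adding one point where
it is attained. We do this for $j=1,\dots,J$, which involves at most $3^dJ$
distinct queries. Set $U:=U_{J+1}$ and $t:=(\max_jt_j-\delta)_+$. We claim that
\begin{equation}\label{eq:inout}
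\theta\le t+2\delta\ \ \text{in}\ U,\qquad\theta\ge t\ \ \text{in}\
\R^d\setminus U .
\end{equation}
The first bound holds because $\theta\le\max_jt_j$ on $\Lambda_{J+1}$. For the
second, let $x\notin U$ and $j\le J$. The descent curve from $x$ to $0$ meets
$\partial U_j$. The meeting point lies in a cube $Q_z$ with $z\notin\Lambda_j$
that touches $U_j$. As $\theta$ decreases along the curve, we get
$\theta(x)\ge\theta(z)-\delta\ge t_j-\delta$.

\step2 Up to a null set, define
\[
\vartheta(x):=\begin{cases}
\max\{|x|/K,\ \theta(z)-\delta\}&\text{if}\ x\in Q_z,\ z\in\Lambda_{J+1},\\
\max\{|x|/K,\ t\}&\text{if}\ x\notin U.
\end{cases}
\]
This function is known to the algorithm, and $0\le\vartheta\le\theta$ by
\eqref{eq:growth} and \eqref{eq:inout}. Let $W:=\int e^{-\vartheta^2/2}\dd x$.
Draw $X$ with density $e^{-\vartheta^2/2}/W$, query $f(X)$, and accept $X$ with
probability $e^{\vartheta(X)^2/2-f(X)}$. Each trial succeeds with probability
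$Z/W$, and an accepted point has law $\nu_f$.

To estimate $W$, note that
\begin{equation}\label{eq:shift}
(b+2\delta)^2/2\le b^2/2+2d\quad\text{for}\ 0\le b\le T\sqrt d,
\end{equation}
and split $\R^d$ into three parts. On $\{\vartheta\ge T\sqrt d\}$ we have
$\vartheta^2/2\ge dT^2/4+|x|^2/(4K^2)$. This set contributes at most
$e^{-dT^2/4}(4\pi K^2)^{d/2}\lesssim1\le Z$. On $U\cap\{\vartheta<T\sqrt d\}$
we have $\theta\le\vartheta+2\delta$. By \eqref{eq:shift}, this set contributes
at most $e^{2d}Z$.

The remaining part lies in $B_{KT\sqrt d}$, and $\vartheta\ge t$ there. It
contributes $\lesssim(KT)^de^{-t^2/2}$. If it is nonempty, then $t<T\sqrt d$,
and \eqref{eq:inout} and \eqref{eq:shift} give
\[
Z\ge m(U)\ge JT^{-d}e^{-t^2/2-2d}.
\]
Altogether, $W/Z\lesssim1+(KT^2)^d/J\lesssim J$. The expected total number of
queries is thus $\lesssim J\lesssim(\kappa\log^2(2\kappa))^{d/4}$. If we stop
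after four times this bound, the law of the output changes by at most $1/4$ in
total variation. This proves the upper bound.

\step3 We now construct potentials consisting of a known flat disc, to which a
narrow cone is attached at an unknown place. Let $0<\eps\le1/e$ and
\[
\beta:=d\log(1/\eps),\qquad D:=\frac{1}{\eps\log(1/\eps)},\qquad1\le R\le D .
\]
The radius $R$ is chosen in Step 5. Note that $\eps D\le1$ and $\beta\eps D=d$.

Let $\psi(t):=\eps(\sqrt{1+t^2}-1)+\eps^2t^2/2$. Since $\psi''\ge\eps^2$, for
$t\ge0$ we have
\begin{equation}\label{eq:psi}
\frac{\eps^2t^2}2\le\psi(t)\le\eps t+\frac{\eps^2t^2}2,\qquad
\psi'(t)^2\ge2\eps^2\psi(t),\qquad
\psi'(t)\ge\frac\eps2(1+\eps t)\ \ \text{if}\ t\ge1 .
\end{equation}
Fix a smooth nondecreasing $\chi$ with $\chi=0$ on $(-\infty,1]$ and $\chi=1$
on $[2,\infty)$. For $x=(y,s)\in\R^{d-1}\times\R$, set
\[
w(s):=\sqrt{1+s^2/R^2},\qquad
b(x):=1-\big(1-\chi(|s|)\big)\big(1-\chi(|y|/(5R))\big).
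\]
The function $b$ takes values in $[0,1]$ and is nondecreasing in $|y|$ and in
$|s|$. It vanishes on $\{|s|\le1,\,|y|\le5R\}$ and equals $1$ outside
$\{|s|<2,\,|y|<10R\}$. For $a\in\R^{d-1}$ with $|a|\le R$, define
\begin{align*}
F_*(x)&:=\psi(|y|)+\psi(|s|)+b(x),\\
F_a(x)&:=\psi(|y|)+\psi(|s|)+b(x)\,\chi\big(|y/w(s)-a|\big).
\end{align*}
These functions are smooth and satisfy \eqref{A2}. They coincide outside the
closed set
\[
G_a:=\{|y/w(s)-a|\le2\}\subset\Gamma:=\{|y|\le3Rw(s)\}.
\]
We have $w\ge1$, $|w'|\le1/R$, and $|w''|\le1/R^2$. Hence, on $\Gamma$, the
first and second derivatives of $x\mapsto y/w(s)$ are bounded by an absolute
constant. It follows that $\|\nabla^2F_a\|\le L_1$ in $\R^d$, with $L_1$
absolute.

\step4 We check that $|\nabla F_a|^2\ge2c_1\eps^2F_a$ for an absolute constant
$c_1>0$.

If $x\notin\Gamma$, then $F_a=F_*$ near $x$ and $|y|\ge1$. By the monotonicity
of $b$ and \eqref{eq:psi},
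\[
|\nabla F_a|^2\ge\psi'(|y|)^2+\psi'(|s|)^2\ge
\eps^2\max\big\{2\psi(|y|)+2\psi(|s|),\,1/4\big\}\ge c\,\eps^2F_a .
\]
If $x\in\Gamma$ and $|s|<1$, then $|y|<5R$ and $b=0$ near $x$. In this case,
\eqref{eq:psi} gives $|\nabla F_a|^2\ge2\eps^2F_a$.

By symmetry, it remains to consider $x\in\Gamma$ with $s\ge1$. The vector
$V:=(y\,w'(s)/w(s),1)$ satisfies $|V|\le4$. In the direction $V$, the
derivative of $y/w(s)$ vanishes, and those of $b$ and $\psi(|y|)$ are
nonnegative. Therefore
\[
4|\nabla F_a|\ge V\cdot\nabla F_a\ge\psi'(s)\ge\eps(1+\eps s)/2 .
\]
Since $\eps|y|\le3\eps(R+s)\le3(1+\eps s)$, we also have
$F_a\le C(1+\eps s)^2$, and the claim follows. We have shown that
\begin{equation}\label{eq:class}
f_a:=\beta F_a\in\F_d(c_1\beta\eps^2,L_1\beta).
\end{equation}

\step5 Let $\omega\ge d^{-d/2}$ be the volume of the unit ball of $\R^{d-1}$.
We use $F_*\ge b+\eps^2|x|^2/2$, $e^{-\beta}=\eps^d$, and $\beta\ge d$ to get
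\[
\int_{\R^d\setminus G_a}e^{-f_a}\dd x\le4\omega(10R)^{d-1}+
e^{-\beta}\Big(\frac{2\pi}{\beta\eps^2}\Big)^{d/2}\lesssim\omega R^{d-1}.
\]
The subset $\{|y/w(s)-a|\le1,\ D\le s\le2D\}$ of $G_a$ has volume at least
$\omega D(D/R)^{d-1}$. On this subset, the last term of $F_a$ vanishes and
$|y|\le2(R+s)\le6D$. By \eqref{eq:psi}, we thus have $f_a\le28\beta\eps D=28d$
there. Consequently,
\[
\nu_{f_a}(\R^d\setminus G_a)\le C_1^d\,R^{2d-2}D^{-d}
\]
for an absolute constant $C_1\ge1$.

Assume that $D\ge4C_1$, and define $R$ by $R^{2d-2}=(D/(4C_1))^d$. As $d\ge2$,
we indeed have $1\le R\le D$, and $\nu_{f_a}(G_a)\ge3/4$. Let $a$ be uniform in
a maximal $5$-separated subset of $\{|a|\le R\}$. This subset has at least
$(R/5)^{d-1}$ elements, and the corresponding sets $G_a$ are pairwise disjoint.
Lemma \ref{lem:hidden} with $f_*=\beta F_*$ and \eqref{eq:class} give
\[
\sN\big(d,L_1/(c_1\eps^2)\big)\ge\tfrac12(R/5)^{d-1}\gtrsim D^{d/2}.
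\]
If $\kappa$ exceeds an absolute constant, we may take $\eps^2=L_1/(c_1\kappa)$.
Then $D^2\ge c\kappa/\log^2(2\kappa)$, which proves the lower bound. For
smaller $\kappa$, it follows from $\sN\ge1$.\qed

\section{Small condition numbers: Proof of Theorems \ref{thm:near} and
\ref{thm:temp}}\label{sec:near}

Steps 1--3 prove the upper bounds in Theorem \ref{thm:near}. Steps 4 and 5
prove Theorem \ref{thm:temp}, from which the lower bounds follow.

\step1 Let $L=1$ and $\eps:=1-1/\kappa\le\kappa-1$. If $\eps>1/10$, the upper
bounds follow from Theorems \ref{thm:lsi} and \ref{thm:query}. If $\eps=0$,
then $\nu_f=\gamma$ by \eqref{eq:growth}. We thus assume $0<\eps\le1/10$, and
write $\nu:=\nu_f$.

The function $h:=|x|^2/2-f$ is convex by \eqref{A1}, and
$0\le h\le\eps|x|^2/2$ by \eqref{eq:growth}. With $p:=\nabla h(x)$, convexity
gives $|p|^2/(2\eps)\ge h(p/\eps)\ge p\cdot(p/\eps-x)$. Hence,
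\begin{equation}\label{eq:gradh}
|\nabla h(x)|\le2\eps|x| .
\end{equation}
Let $\bar h:=\int h\dd\gamma$. By (F4),
\[
\int e^{\pm2(h-\bar h)}\dd\gamma\le\int e^{20\eps^2|x|^2}\dd\gamma
=(1-40\eps^2)^{-d/2}\le e^{40\eps^2d}.
\]
By the Jensen and Cauchy--Schwarz inequalities, the density
$q:={\rm d}\nu/{\rm d}\gamma=e^h/\int e^h\dd\gamma$ then satisfies
\begin{equation}\label{eq:q}
\int q^2\dd\gamma\le e^{40\eps^2d},\qquad\int q^{-1}\dd\gamma\le e^{40\eps^2d}.
\end{equation}

We now use importance resampling. Draw independent $X_1,\dots,X_n$ with law
$\gamma$, and return $X_i$ with probability proportional to $e^{h(X_i)}$. Write
$q_i:=q(X_i)$. The output lies in a Borel set $A$ with probability
$\mathbb E[\sum q_i1_A(X_i)/\sum q_i]$, whereas
$\nu(A)=\mathbb E[\sum q_i1_A(X_i)/n]$. The difference is at most
\[
\mathbb E\Big|1-\frac1n\sum_{i=1}^nq_i\Big|\le
\Big(\frac1n\int q^2\dd\gamma\Big)^{1/2}.
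\]
The choice $n=\lceil16e^{40\eps^2d}\rceil$ proves the upper bound on $\sN$.

\step2 We bound $\CP(\nu)$ by a Lyapunov argument as in \cite{bbcg}, combined
with a variant of Miclo's splitting of a Lipschitz perturbation, see
\cite{bgmz}. Let $g$ be smooth, bounded, and Lipschitz, let $u$ differ from $g$
by a constant, and set $\mathcal E:=\int|\nabla g|^2\dd\nu$. Integration by
parts gives
\[
\int(x\cdot\nabla f-d)\,u^2\dd\nu=2\int u\,x\cdot\nabla u\dd\nu\le
\frac14\int|x|^2u^2\dd\nu+4\mathcal E .
\]
Since $x\cdot\nabla f\ge3|x|^2/4$ by \eqref{eq:gradh}, we obtain
\begin{equation}\label{eq:moment}
\int\big(|x|^2/2-d\big)\,u^2\dd\nu\le4\mathcal E .
\end{equation}
With $B:=B_{2\sqrt d}$, this implies
$\int u^2\dd\nu\le2\int_Bu^2\dd\nu+4\mathcal E$.

Let $h_1(x):=\inf_z\{h(z)+|x-z|^2/4\}$. The function $|x|^2/4-h_1$ is convex,
being a supremum of affine functions. By the convexity of $h$ and
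\eqref{eq:gradh},
\[
0\le h-h_1\le|\nabla h|^2\le16\eps^2d\quad\text{in}\ B .
\]
We apply (F3) with $V=|x|^2/2-h_1$, $W=h-h_1$, and $\alpha=1/2$. If the
constant is chosen so that $\int_Bu\dd\nu=0$, we get
$\int_Bu^2\dd\nu\le2e^{16\eps^2d}\mathcal E$. Therefore,
\begin{equation}\label{eq:CPnear}
\CP(\nu)\le8e^{16\eps^2d}.
\end{equation}

\step3 We pass to the log-Sobolev inequality by a perturbation argument of
Aida--Shigekawa type \cite{aida}. Let now $u:=g-\int g\dd\nu$, with $g$ scaled
so that $\int u^2\dd\nu=1$, and let $v:=u\sqrt q$. Jensen's inequality for the
probability measure $v^2\dd\gamma$ gives
\[
\Ent_\nu(u^2)=\Ent_\gamma(v^2)+\int v^2\log(1/q)\dd\gamma\le
2\Ent_\gamma(v^2)+\log\int q^{-1}\dd\gamma .
\]
By (F2), \eqref{eq:gradh}, and \eqref{eq:moment},
\[
\Ent_\gamma(v^2)\le4\mathcal E+\int u^2|\nabla h|^2\dd\nu\le
4\mathcal E+4\eps^2(2d+8\mathcal E).
\]
In view of \eqref{eq:q}, we get $\Ent_\nu(u^2)\le9\mathcal E+56\eps^2d$. Since
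$1\le\CP(\nu)\mathcal E$, (F1) yields
\[
\Ent_\nu(g^2)\le\big(9+(56\eps^2d+2)\CP(\nu)\big)\mathcal E .
\]
Together with \eqref{eq:CPnear}, this proves the upper bound on $\sS$, and
hence on $\sP$.

\step4 We turn to Theorem \ref{thm:temp}. Let $\lambda:=(\kappa-1)/20\le1/20$
and $a:=\lambda/24$. Choose a smooth even function $\phi$ with
\[
\phi=0\ \text{on}\ [-a,a],\qquad0\le\phi''\le3/2,\qquad
\phi(t)=\lambda|t|-5\lambda^2/12\ \ \text{for}\ |t|\ge\lambda .
\]
For this, it suffices that $\phi''|_{(0,\infty)}$ be supported in
$[a,a+3\lambda/4]$, be symmetric about the midpoint of this interval, and have
integral $\lambda$. For $|t|\le1$ we have
$0\le\phi(t)\le t\phi'(t)\le\lambda|t|$.

Fix a smooth function $\zeta:[0,\infty)\to[0,1]$ with $\zeta=0$ on $[0,1]$,
$\zeta=1$ on $[C_0,\infty)$, and $|r\zeta'(r)|,|r^2\zeta''(r)|\le1$. Such a
function exists for a large absolute constant $C_0$. Let
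$\eta(x):=\zeta(|x|/r_0)$ if $r_0>0$, and $\eta:=1$ if $r_0=0$. Given a unit
vector $\xi$, write $\hat x:=x/|x|$, $t:=\hat x\cdot\xi$, and
$\xi':=\xi-t\hat x$. We define
\[
p(x):=|x|^2\phi(t),\qquad f_\xi(x):=|x|^2/2-\eta(x)p(x),
\]
with $p(0):=0$. For $x\ne0$, one computes
\begin{align*}
\nabla p&=|x|\,(2\phi\,\hat x+\phi'\xi'),\\
\nabla^2p&=\phi''\,\xi'\otimes\xi'+(2\phi-t\phi')I+
\phi'\,(\hat x\otimes\xi'+\xi\otimes\hat x).
\end{align*}
In particular, $0\le p\le\lambda|x|^2$ and $|\nabla p|\le2\lambda|x|$. Since
$|\nabla\eta|\le1/|x|$ and $\|\nabla^2\eta\|\le1/|x|^2$, we get
\[
|\nabla(\eta p)|\le3\lambda|x|,\qquad
\|\nabla^2(\eta p)-\eta\,\phi''\,\xi'\otimes\xi'\|\le8\lambda .
\]
Thus $\nabla f_\xi$ is continuous, and the eigenvalues of $\nabla^2f_\xi$ lie
in $[-1/2-8\lambda,1+8\lambda]$ for $x\ne0$. Hence, $\nabla f_\xi$ is
$(1+8\lambda)$-Lipschitz. Moreover, \eqref{A2} holds, and
\[
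|\nabla f_\xi|^2\ge(1-3\lambda)^2|x|^2\ge2(1-6\lambda)f_\xi .
\]
As $1+8\lambda\le(1+20\lambda)(1-6\lambda)$, we conclude that
$f_\xi\in\F_d(\mu,\kappa\mu)$ with $\mu:=1-6\lambda$. If $r_0>0$, then $f_\xi$
is smooth.

\step5 Assume that $C_0^2\beta r_0^2\le d$, and let $\gamma_\beta$ be the
centered Gaussian measure with covariance $I/\beta$. Then $\nu_{\beta f_\xi}$
is proportional to $e^{\beta\eta p}\dd\gamma_\beta$. Both $p$ and $\nabla p$
vanish outside $G_\xi:=\{|x\cdot\xi|>a|x|\}$. We estimate
\[
M:=\int_{G_\xi}e^{\beta\eta p}\dd\gamma_\beta .
\]
Under $\gamma_\beta$, the variables $|x|$ and $t$ are independent. The event
$\beta|x|^2\ge d$ has probability at least $c$, and on it we have $\eta=1$ and
$\beta p\ge d\phi(t)$. The density of $t$ is $c_d(1-t^2)^{(d-3)/2}$, with
$c_d\ge c\sqrt d$. For $\lambda\le t\le1.1\lambda$ we have
\[
(1-t^2)^{(d-3)/2}\ge e^{-0.502\,dt^2}\quad\text{and}\quad
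\phi(t)-0.502\,t^2\ge\lambda^2/15 .
\]
By concavity, the second inequality needs to be checked only at the endpoints.
Therefore,
\begin{equation}\label{eq:M}
M\ge c\lambda\sqrt d\,e^{\lambda^2d/15}.
\end{equation}

If $\lambda^2d$ exceeds an absolute constant, then $M\ge3$, and
$\nu_{\beta f_\xi}(G_\xi)\ge M/(M+1)\ge3/4$. For $\xi$ uniform on the sphere,
(F5) gives $\mathbb P(x\in G_\xi)\le2e^{-da^2/2}$ for every $x$. By Lemma
\ref{lem:hidden} with $f_*=\beta|x|^2/2$, a sampler for $\{\beta f_\xi\}$ needs
at least $e^{da^2/2}/4-1$ queries.

Finally, let $g:=\max\{-1,\min\{1,\sqrt\beta\,x\cdot\xi\}\}$, which has mean
zero since $f_\xi$ is even. From $\phi(t)\le3t^2/4$ we get
$e^{\beta\eta p}\le3$ in the slab $\{\beta(x\cdot\xi)^2<1\}$. Hence,
\[
\int|\nabla g|^2e^{\beta\eta p}\dd\gamma_\beta\le3\beta,\qquad
\int g^2e^{\beta\eta p}\dd\gamma_\beta\ge M-3,
\]
and $\beta\CP(\nu_{\beta f_\xi})\ge M/3-1$. In view of \eqref{eq:M}, Theorem
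\ref{thm:temp} is proved.

The lower bounds in Theorem \ref{thm:near} follow by taking $r_0=0$ and
$\beta=1$ when $(\kappa-1)^2d\ge C$, and from $\mathsf X\ge1$ otherwise.\qed

\section{Weighted Poincar\'e inequality}\label{sec:weighted}

It remains to prove Proposition \ref{prop:weighted}. We compare local averages
of $g$ along the descent curves of Lemma \ref{lem:curve}. The argument has
three steps.

\step1 Define the radius $r:=\sqrt d/(4\tau)$. Since $\tau\ge1$ is
$d^{-1/2}$-Lipschitz, $r$ is $1/4$-Lipschitz. If $|y-z|\le2r(y)$, then
$|\tau(y)-\tau(z)|\le1/2$ and $|f(y)-f(z)|\le2\theta(y)r(y)+2r(y)^2$. Hence,
\begin{equation}\label{eq:comp}
\frac12\le\frac{\tau(z)}{\tau(y)}=\frac{r(y)}{r(z)}\le2\quad\text{and}\quad
|f(y)-f(z)|\le d\qquad\text{if}\ |y-z|\le2r(y).
\end{equation}
We set
\[
A(y):=\frac1{|B_1|}\int_{B_1}g(y+r(y)z)\dd z,\qquad\bar g:=A(0).
\]
By integration along rays and Jensen's inequality,
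\[
|g(y)-A(y)|^2\le r(y)^2\int_0^1\frac1{|B_{sr(y)}|}
\int_{B_{sr(y)}(y)}|\nabla g(z)|^2\dd z\dd s .
\]
We multiply by $\tau(y)^2e^{-f(y)}$ and integrate in $y$. For fixed $s$ and
$z$, by \eqref{eq:comp} the relevant points $y$ lie in $B_{2sr(z)}(z)$, and
they satisfy $r(y)\ge r(z)/2$ and $e^{-f(y)}\le e^de^{-f(z)}$. As
$\tau^2r^2=d/16$, Fubini's theorem gives
\begin{equation}\label{eq:osc}
\int\tau^2|g-A|^2\dd m\lesssim E .
\end{equation}

Next, let $|y-y'|\le r(y)/2$. For $z$ on the segment $[y,y']$, the ball
$B_{r(z)}(z)$ is contained in $B_{2r(y)}(y)$ and has radius at least $7r(y)/8$.
Along the segment, the derivative of $A$ at $z$ is bounded by $5/4$ times the
average of $|\nabla g|$ over $B_{r(z)}(z)$. Using Jensen's inequality,
\eqref{eq:vol}, and \eqref{eq:comp}, we obtain
\begin{equation}\label{eq:link}
|A(y)-A(y')|^2\lesssim\tau(y)^{d-2}e^{f(y)}
\int_{B_{2r(y)}(y)}|\nabla g|^2\dd m .
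\end{equation}

\step2 Fix $x\ne0$ and its descent curve $\rho:[0,\ell]\to\R^d$. The curve may
return many times to the same ball, so we discretize it by last exit times. Let
$s_0:=0$, and write $x_j:=\rho(s_j)$, $r_j:=r(x_j)$, and $\tau_j:=\tau(x_j)$.
As long as $s_j<\ell$, define
\[
s_{j+1}:=\max\{s\in[s_j,\ell]\,:\,|\rho(s)-x_j|\le r_j/2\}.
\]
If $s_{j+1}<\ell$, then $s_{j+1}-s_j\ge|x_{j+1}-x_j|=r_j/2\ge r(x)/2$. The
construction therefore ends at some $s_n=\ell$, where $x_n=0$. For $0\le j<n$,
set
\[
B^j:=B_{2r_j}(x_j),\qquad D_j:=\tau(x)^2-\tau_j^2\ge0 .
\]
We claim that
\begin{align}
&\textstyle\sum_j1_{B^j}\le33^d,\label{eq:c1}\\
&D_j\ge j/(8K),\label{eq:c2}\\
&\tau(z)\,|x-z|\le K\sqrt d\,(2D_j+1)\quad\text{for all}\ z\in B^j,
\label{eq:c3}\\
&f(x)-f(x_j)\ge d\,(D_j-1)/4.\label{eq:c4}
\end{align}

By construction, $|x_k-x_j|\ge r_j/2$ for $j<k<n$. In view of \eqref{eq:comp},
the centers of the balls containing a given point $z$ lie in $B_{4r(z)}(z)$ and
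are $r(z)/4$-separated. A comparison of volumes gives \eqref{eq:c1}.

For $j\le n-2$, \eqref{eq:descent} gives
$\tau_j-\tau_{j+1}\ge r_j/(2K\sqrt d)=1/(8K\tau_j)$. Thus
$D_{j+1}-D_j\ge1/(8K)$, which proves \eqref{eq:c2}. Again by
\eqref{eq:descent},
\[
|x-x_j|\le s_j\le K\sqrt d\,(\tau(x)-\tau_j)\le K\sqrt d\,D_j/\tau_j .
\]
For $z\in B^j$ we have $|z-x_j|\le\sqrt d/(2\tau_j)$ and $\tau(z)\le2\tau_j$,
and \eqref{eq:c3} follows.

To prove \eqref{eq:c4}, let $\delta:=\tau(x)-\tau_j$. Then
$D_j=\delta(2\tau_j+\delta)\ge2\delta+\delta^2\ge4\delta-1$. Since
$f=d(\tau-1)^2/2$, we get
\[
f(x)-f(x_j)=\frac d2\,(D_j-2\delta)\ge\frac d4\,(D_j-1).
\]

\step3 Let $E_j:=\int_{B^j}|\nabla g|^2\dd m$. By \eqref{eq:link} and
\eqref{eq:c4},
\[
|A(x)-\bar g|\,e^{-f(x)/2}\lesssim
\sum_{j<n}e^{-dD_j/8}\big(\tau_j^{d-2}E_j\big)^{1/2}.
\]
By \eqref{eq:c2}, we have $\sum_je^{-dD_j/8}\le65K$. Moreover,
$\tau(x)^2\le\tau_j^2(1+D_j)\le16\,\tau_j^2e^{dD_j/16}$. The Cauchy--Schwarz
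inequality then gives
\begin{equation}\label{eq:point}
\tau(x)^2|A(x)-\bar g|^2e^{-f(x)}\lesssim
K\sum_{j<n}e^{-dD_j/16}\,\tau_j^dE_j .
\end{equation}
Using \eqref{eq:comp}, \eqref{eq:c1}, and \eqref{eq:c3}, we deduce an estimate
in which the chain no longer appears:
\[
\tau(x)^2|A(x)-\bar g|^2e^{-f(x)}\lesssim K\int\tau(z)^d
\exp\Big(-\frac{\sqrt d\,\tau(z)|x-z|}{32K}\Big)|\nabla g(z)|^2\dd m(z).
\]
By \eqref{eq:vol}, the integral of the exponential with respect to $x$ is
$\lesssim(K/\tau(z))^d$. The powers of $\tau(z)$ cancel, and we obtain
\[
\int\tau^2|A-\bar g|^2\dd m\lesssim K^{d+1}E .
\]
Together with \eqref{eq:osc}, this proves \eqref{eq:global}.

Finally, \eqref{eq:point}, \eqref{eq:c1}, and $1\le\tau_j\le\tau(x)$ imply that
$|A(x)-\bar g|^2e^{-f(x)}\lesssim K\tau(x)^dE$ for all $x$. On a unit cube,
$\tau$ varies by at most $1$, and hence by at most a factor $2$. We integrate
over the cube and use \eqref{eq:osc} once more to obtain \eqref{eq:local}.\qed

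\end{document}
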